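\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The optimal substatic Heintze-Karcher inequality]{The optimal substatic Heintze-Karcher inequality and its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

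\begin{document}

\begin{abstract}
We prove a Heintze-Karcher inequality for weakly mean-convex open sets in substatic manifolds and classify its equality cases. The horizon term is the torsional rigidity of the Jacobi operator, and it is optimal in every such manifold. Nothing is assumed on $\na\na f/f$, and the boundary may be singular and may meet the horizon. As an application, we remove assumption (H4) from the distributional Alexandrov theorem in warped products, answering a question of Maggi and Santilli.
\end{abstract}

\maketitle

\section{Introduction and main statements}

A bounded smooth domain $\Omega\subset\R^n$ whose boundary $\Sigma$ has positive mean curvature $\HH$ satisfies
\[
\frac{n-1}{n}\int_\Sigma\frac{1}{\HH}\,d\sigma\geq|\Omega|,
\]
with equality only for balls. This is the Heintze-Karcher inequality \cite{HK}, as formulated by Ros \cite{Ros}. We study it on a connected Riemannian manifold $(M,g)$ of dimension $n\geq3$ that is \emph{substatic with horizon boundary}. This means that $M$ carries a function $f\geq0$, smooth up to the boundary, such that
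\[
Q:=f\Ric-\na\na f+\Delta f\,g\geq0,
\]
and that $\pa M=\{f=0\}$ is a minimal hypersurface on which $\na f\neq0$. The horizon $\pa M$ may be empty, disconnected or noncompact. We write $M^\circ=M\setminus\pa M$, and on $\pa M$ we set
\[
\kappa=|\na f|,\qquad e=\na f/\kappa,\qquad V=-\Ric(e,e),\qquad L=-\Delta_{\pa M}+V.
\]
By Lemma \ref{lem:horizon}, $\kappa$ is locally constant and $L$ is the Jacobi operator of the horizon. The measures $\mu$ and $\sigma$ are the volume and the $(n-1)$-dimensional Hausdorff measure of $g$.

Brendle \cite{Bre} extended the inequality to substatic warped products, Wang and Wang \cite{WW} to static manifolds with a horizon, and Li and Xia \cite{LX} to substatic manifolds. The best horizon term known to us is due to Fogagnolo and Pinamonti \cite{FP}. If $\Omega$ is bounded by a closed, smooth, strictly mean-convex $\Sigma\subset M^\circ$ and by components $N_1,\dots,N_l$ of the horizon, their inequality can be written as
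\begin{equation}\label{eq:FP}
\int_\Sigma\frac f\HH\,d\sigma\geq\frac n{n-1}\int_\Omega f\,d\mu+\sum_{j=1}^l\frac{\kappa|_{N_j}\,\sigma(N_j)^2}{\int_{N_j}V\,d\sigma}.
\end{equation}
It is proved assuming that $\na\na f/f$ extends continuously to the horizon. Borghini, Fogagnolo and Pinamonti \cite[Theorem 1.1]{BFP} showed that equality forces $\Omega$ to be a warped product, provided that $\Sigma$ and $\pa M$ are connected and
\begin{equation}\label{eq:extra}
\na\na f/f\in C^{0,\alpha}\ \text{up to }\pa M.
\end{equation}
They also removed \eqref{eq:extra} when $M$ is itself a warped product \cite[Theorem 1.2]{BFP}.

We remove \eqref{eq:extra} in general, as a consequence of a stronger inequality for a much larger class of sets. For an open set $D\subset\pa M$, define its \emph{torsional rigidity} by
\begin{equation}\label{eq:T}
\T(D)=\sup_{u\in C_c^\infty(D)}\int_D\kappa\left(2u-|\na u|^2-Vu^2\right)d\sigma\in[0,+\infty].
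\end{equation}
It is additive over disjoint open sets, and it vanishes only if $D=\emptyset$. The horizon term in \eqref{eq:FP} is obtained by using only locally constant functions $u$.

Let $\Omega$ be an open subset of $M$ with compact closure; it may contain points of $\pa M$. Let $\pa\Omega$ be its topological boundary in $M$, and suppose that $\Sigma=\pa\Omega\cap M^\circ$ is nonempty. A \emph{barrier} at $p\in\Sigma$ is an open set $B\subset\Omega$ with $p\in\pa B$ that is a smooth domain near $p$. We set
\[
\HH(p)=\inf\{\HH_{\pa B}(p)\,:\,B\text{ is a barrier at }p\}\in[-\infty,+\infty],
\]
where mean curvatures refer to the outer normal. It suffices to use barriers that are quadrics in a chart, so the sets $\{\HH<c\}$ are $\sigma$-compact and $\HH$ is a Borel function.

\begin{definition}\label{def:wmc}
The set $\Omega$ is \emph{weakly mean-convex} if $\sigma(\Sigma)<\infty$, if $\HH>-\infty$ on $\Sigma$, and if for $\sigma$-a.e.\ $p\in\Sigma$ we have $\HH(p)\geq0$ and all barriers at $p$ have the same outer normal.
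\end{definition}

This class contains the smooth mean-convex domains. It also contains the sets of finite perimeter with bounded nonnegative distributional mean curvature (Lemma \ref{lem:perimeter}). In both cases $\HH$ agrees a.e.\ with the usual mean curvature.

\begin{theorem}\label{thm:ineq}
Let $(M,g)$ be substatic with horizon boundary, and let $\Omega$ be weakly mean-convex. Then
\begin{equation}\label{eq:HK}
\int_\Sigma\frac f\HH\,d\sigma\geq\frac n{n-1}\int_\Omega f\,d\mu+\T(\Omega\cap\pa M).
\end{equation}
The last term is optimal in every such manifold. Namely, let $D\subset\pa M$ be nonempty, open and relatively compact, with smooth or empty boundary and $\T(D)<\infty$. Then $\T(D)$ is the infimum of $\int_\Sigma f/\HH-\frac n{n-1}\int_\Omega f$ among the sets with $\Omega\cap\pa M=D$ and $\Sigma$ smooth and strictly mean-convex.
\end{theorem}

The extremals of \eqref{eq:HK} need not be warped products. They have the form of the spatial part of the C-metric, which describes accelerating black holes \cite{KW}.

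\begin{definition}\label{def:model}
A connected component $W$ of $\Omega$ is a \emph{model domain} if there are a complete connected manifold $(S,\gamma)$, numbers $-\infty\leq\tau_0<\tau_1<\infty$, and a local diffeomorphism $\Psi:(\tau_0,\tau_1]\times S\to M^\circ$ mapping $\{\tau_1\}\times S$ into $\Sigma$, such that
\begin{equation}\label{eq:model}
\Psi^*g=\frac{d\tau\otimes d\tau+\gamma}{(a(\theta)+b(\tau))^2},\qquad f\circ\Psi=\frac{-b'(\tau)}{a(\theta)+b(\tau)}
\end{equation}
for smooth functions $a$ on $S$ and $b$ on $(\tau_0,\tau_1]$ with $a+b>0$, and one of the following holds.
\begin{itemize}
\item[$(i)$] $\tau_0$ is finite, and $\Psi$ extends to a diffeomorphism of $[\tau_0,\tau_1)\times S$ onto $W$ that maps $\{\tau_0\}\times S$ onto $W\cap\pa M$.
\item[$(ii)$] As $\tau\to\tau_0$, we have $b\to+\infty$ and all the curves $\Psi(\cdot,\theta)$ converge to one point $o\in W\cup\pa M$. Moreover, $\Psi$ is a diffeomorphism of $(\tau_0,\tau_1)\times S$ onto $W\setminus\{o\}$.
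\end{itemize}
The slices $\{\tau\}\times S$ are totally umbilic, with constant mean curvature $-(n-1)b'(\tau)$. We call the immersed slice $\{\tau_1\}\times S$ the \emph{face} of $W$.
\end{definition}

In the next statement we require $\pa\Omega=\overline\Sigma$. This is only a normalization: it is achieved by adding to $\Omega$ the points of $\pa\Omega\setminus\overline\Sigma$, which lie on the horizon.

\begin{theorem}\label{thm:rigid}
In Theorem \ref{thm:ineq}, suppose that $\pa\Omega=\overline\Sigma$ and $\int_\Sigma f/\HH\,d\sigma<\infty$. Then equality holds in \eqref{eq:HK} if and only if
\begin{itemize}
\item[$(a)$] every connected component of $\Omega$ is a model domain, and
\item[$(b)$] $\sigma$-a.e.\ $p\in\Sigma$ with $\HH(p)<\infty$ lies on a face whose mean curvature is $\HH(p)$.
\end{itemize}
If $\Omega$ is a smooth domain along $\Sigma$, then $(b)$ follows from $(a)$.
\end{theorem}

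In particular, \cite[Theorem 1.1]{BFP} holds without \eqref{eq:extra}. The connectedness of $\Sigma$ and of the enclosed horizon becomes part of the conclusion.

\begin{corollary}\label{cor:BFP}
Let $(M,g)$ be substatic with horizon boundary. Let $\Omega$ be a relatively compact connected smooth domain, bounded by a closed strictly mean-convex $\Sigma\subset M^\circ$ and by components $N_1,\dots,N_l$ of $\pa M$, with $l\geq1$. Then $\int_{N_j}V\,d\sigma>0$ for all $j$, and \eqref{eq:FP} holds. Equality holds if and only if $l=1$ and $\overline\Omega$ is isometric to
\begin{equation}\label{eq:warped}
\left([s_0,s_1]\times N_1,\ \frac{ds\otimes ds}{f(s)^2}+s^2\gamma\right),
\end{equation}
where $\gamma$ is a metric on $N_1$ and the potential $f$ depends only on $s$.
\end{corollary}

Our application concerns the warped products
\begin{equation}\label{eq:brendle}
M=[0,\bar r)\times N,\qquad g=dr\otimes dr+h(r)^2g_N,\qquad f=\dot h,
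\end{equation}
with $N$ closed and connected and $h>0$, that are substatic with horizon boundary. These are the manifolds satisfying conditions (H1)-(H3) of \cite{Bre}. Brendle classified their closed embedded hypersurfaces of constant mean curvature under a further condition (H4), recalled in Section \ref{sec:alex}. For smooth connected hypersurfaces homologous to the horizon, (H4) was removed in \cite[Corollary 1.3]{BFP}.

Maggi and Santilli \cite{MS} extended Brendle's theorem to sets of finite perimeter, assuming either (H4) or a strict form of (H3). They asked whether this assumption can be dropped \cite[Section 1.6]{MS}. We answer this question, in every homology class.

\begin{theorem}\label{thm:alex}
Let \eqref{eq:brendle} be substatic with horizon boundary. Let $E\subset M$ be a set of finite perimeter such that $M^\circ\cap\overline{\pa^*E}$ is nonempty and compact, and has constant distributional mean curvature. Then, up to a null set and to passing to the complement, either
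\begin{itemize}
\item[$(i)$] $E=[0,r_1)\times N$ for some $r_1\in(0,\bar r)$, or
\item[$(ii)$] $E$ is a finite disjoint union of open geodesic balls, all isometric to the same ball of a hyperbolic space.
\end{itemize}
In particular, a boundary homologous to the horizon is a slice. Case $(ii)$ cannot occur if $\Ric_{g_N}\geq0$ or if {\rm(H4)} holds.
\end{theorem}

Case $(ii)$ does occur, for instance when $N$ is hyperbolic and $h=\cosh r$.

\subsection*{Further remarks}
The half-space $\{x_n\geq0\}\subset\R^n$ with $f=x_n$ is substatic. There $\T$ is the classical torsional rigidity of the wetted region, and \eqref{eq:HK} needs no condition on the contact angle, unlike the unweighted capillary inequality of \cite{JWXZ}. Other recent variants of the substatic inequality, for smooth hypersurfaces, involve a shifted mean curvature \cite{LWX} or a density \cite{BX}.

We use Brendle's flow by equidistants for the metric $\tg=f^{-2}g$, and his monotonicity formula \cite{Bre}. Nonsmooth versions of such flows were developed in \cite{DM,HS} in flat spaces and in \cite{MS} in warped products. Our Lemma \ref{lem:rays} plays the role of the Lusin-type property in \cite{MS}. In the static case, the equation $Lw=(n-1)\kappa$ and a weaker form of the angle estimate in Lemma \ref{lem:geodesic} appear in \cite{WW}, where the horizon term is estimated through $\min w$. The main new steps are the sharp flux estimate of Proposition \ref{prop:flux} and the analysis of equality in Section \ref{sec:rigid}. We do not use the elliptic boundary value problem of \cite{LX,FP,BFP}, which is the origin of \eqref{eq:extra}.

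\subsection*{Structure of the paper}
Section \ref{sec:models} treats the geometry near the horizon and the model domains. Theorem \ref{thm:ineq} is proved in Section \ref{sec:ineq}, Theorem \ref{thm:rigid} and Corollary \ref{cor:BFP} in Section \ref{sec:rigid}, and Theorem \ref{thm:alex} in Section \ref{sec:alex}. The Appendix collects curvature formulas. Geometric quantities refer to $g$ unless $\tg$ is mentioned.

\section{Horizons and model domains}\label{sec:models}

\subsection{Geometry near the horizon}
Let $r$ be the distance from $\pa M$. We extend functions on $\pa M$ to be constant along normal geodesics. The estimates below are uniform near compact subsets of $\pa M$.

\begin{lemma}\label{lem:horizon}
The horizon is totally geodesic, $\kappa$ is locally constant, and
\begin{equation}\label{eq:exp}
\begin{gathered}
\na\na r=O(r),\qquad \Delta r=Vr+O(r^2),\\
f=\kappa r+O(r^2),\qquad \na\log f=\left(r^{-1}+O(1)\right)\na r+O(r).
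\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Extend $e$ as $\na f/|\na f|$, and let $\HH_f$ be the mean curvature of the level sets of $f$. Then
\[
Q(e,e)=f\Ric(e,e)+|\na f|\HH_f,
\]
which vanishes on $\pa M$. Since $Q\geq0$, we get $0=Q(e,Y)=-Y(\kappa)$ for $Y$ tangent to $\pa M$. The level sets therefore leave $\pa M$ with locally constant speed $1/\kappa$. If $A$ is the second fundamental form of $\pa M$, the variation of the mean curvature gives $|\na f|\HH_f/f\to V-|A|^2$. Hence $0\leq Q(e,e)/f\to-|A|^2$, and $A=0$. The expansions follow from the Riccati equation and from $f=\kappa r(1+r\varphi)$ with $\varphi$ smooth.
\end{proof}

The proof also shows that $V$ is the boundary value of $(\Delta f-\na\na f(e,e))/f$. This identifies the constant in \eqref{eq:FP} with the one in \cite{FP,BFP}.

\begin{lemma}\label{lem:geodesic}
Let $\Omega\subset M$ be relatively compact. There are $r_0,C>0$ such that, for $r_1\leq r_0$, every $\tg$-geodesic arc in $\overline\Omega\cap\{0<r\leq r_1\}$ has the following properties. Let $T$ be its $g$-unit tangent and $c=-\langle T,\na r\rangle$.
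\begin{itemize}
\item[$(a)$] Its $g$-length is at most $6r_1$.
\item[$(b)$] If it starts on $\{r=r_1\}$, then $r$ is strictly decreasing along it and $1-c\leq Cr^2/r_1^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The geodesic equation reads $\na_TT=-(\na\log f)^\perp$. Set $y=1-c^2=|(\na r)^\perp|^2$. By \eqref{eq:exp} and $r\sqrt y\leq y+r^2$,
\[
T(c)=\langle(\na\log f)^\perp,\na r\rangle-\na\na r(T,T)\geq\left(r^{-1}-C\right)y-Cr^2.
\]
For $r_0$ small, $T(c)\geq1/(2r_1)$ wherever $|c|\leq1/2$. So the arc consists of at most three consecutive pieces, on which $c<-1/2$, $|c|\leq1/2$ and $c>1/2$. Each has length at most $2r_1$, which proves $(a)$.

In case $(b)$ we have $c\geq0$ initially, hence $c>0$ afterwards. With $r$ as a parameter, $dy/dr=2T(c)$, and so $\frac d{dr}(e^{2Cr}r^{-2}y)\geq-2Ce^{2Cr}$. Integrate from $r$ to $r_1$ and use $1-c\leq y\leq1$.
\end{proof}

\begin{lemma}\label{lem:killing}
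Let $U\subset M$ be open, and let $X$ be a smooth vector field on $U\cap M^\circ$ with $\mathcal L_Xg=2fg$. Then $X$ extends smoothly to $U$, and $L\langle X,e\rangle=(n-1)\kappa$ on $U\cap\pa M$.
\end{lemma}

\begin{proof}
Differentiating the equation and permuting indices gives the standard identity
\[
\na^2_{Y,Z}X=-\mathrm R(X,Y)Z+Y(f)Z+Z(f)Y-\langle Y,Z\rangle\na f.
\]
Along the geodesics normal to $\pa M$, this is a linear ODE for $X$ with coefficients that are smooth up to $r=0$. Hence $X$ extends smoothly. Now take the trace over $T\pa M$ and the product with $e$, and use that $\pa M$ is totally geodesic.
\end{proof}

\subsection{Model domains}
In a model domain we set $w=1/(a+b)$. Then $g=w^2(d\tau\otimes d\tau+\gamma)$ and $f=\pa_\tau\log w$, so that $X=\pa_\tau$ satisfies $|X|=w$ and $\mathcal L_Xg=2fg$. On each slice $(n-1)f/\HH=w$, and hence
\begin{equation}\label{eq:slice}
\int_{\{\tau\}\times S}\frac f\HH\,d\sigma=\frac1{n-1}\int_Sw(\tau,\cdot)^n\,d\sigma_\gamma.
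\end{equation}

\begin{proposition}\label{prop:model}
The face of a model domain $W$, with its own mean curvature $\HH$, satisfies
\[
\int_{\{\tau_1\}\times S}\frac f\HH\,d\sigma\leq\frac n{n-1}\int_Wf\,d\mu+\T(W\cap\pa M).
\]
\end{proposition}

\begin{proof}
Since $nf\,d\mu=\pa_\tau(w^n)\,d\tau\,d\sigma_\gamma$, the left hand side equals
\[
\frac n{n-1}\int_Wf\,d\mu+\frac1{n-1}\int_Sw(\tau_0,\cdot)^n\,d\sigma_\gamma.
\]
In case $(ii)$ the last term is zero. In case $(i)$ it is $\frac1{n-1}\int_Dw\,d\sigma$, where $D=W\cap\pa M$, and $Lw=(n-1)\kappa$ on $D$ by Lemma \ref{lem:killing}. Take $u=\chi w/((n-1)\kappa)$ in \eqref{eq:T}, with $\chi\in C_c^\infty(D)$. An integration by parts gives
\[
\T(D)\geq\frac1{n-1}\int_D(2\chi-\chi^2)w\,d\sigma-\frac1{(n-1)^2\kappa}\int_D|d\chi|_\gamma^2\,d\sigma.
\]
Since $\gamma$ is complete, we can let $0\leq\chi\uparrow1$ with $\sup|d\chi|_\gamma\to0$. As $\sigma(D)<\infty$, the claim follows.
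\end{proof}

\begin{lemma}\label{lem:warped}
Let $W$ be a model domain of type $(i)$. Suppose that $W\cap\pa M$ is compact and that $V$ is a positive constant on it. Then $g$ has the form \eqref{eq:warped} on $W$, with $f=f(s)$.
\end{lemma}

\begin{proof}
The only solution of $Lw=(n-1)\kappa$ on $W\cap\pa M$ is constant, so $a$ is constant. Then $s=w$ and $f$ depend only on $\tau$, and $ds=fs\,d\tau$.
\end{proof}

\subsection{Examples and comparison with earlier statements}
As shown in the Appendix, the pair \eqref{eq:model} satisfies
\begin{equation}\label{eq:Qmodel}
\frac Qf=\Ric_\gamma+\frac{b'''}{b'}\,\gamma+\frac{n-1}{a+b}\left(\na\na_\gamma a-b''\gamma\right).
\end{equation}
Warped products correspond to $a=0$, $b=1/h$ and $d\tau=dr/h$. Spherical caps over the unit disc in the half-space are obtained in toroidal coordinates: $S=\mathbb H^{n-1}$, $a$ is the hyperbolic cosine of the distance from a point, and $b=\cos\tau$.

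\begin{example}
Let $(S,\gamma)$ be any closed connected manifold, $a$ any positive smooth function on it, and $b=-\Lambda\tau^2-\tau^3$. For $\Lambda$ large and $\delta$ small, \eqref{eq:model} is substatic on $[0,\delta)\times S$, with horizon $\{\tau=0\}$. There $Q=6\gamma/a\neq0$, so $\na\na f/f$ is unbounded and \eqref{eq:extra} fails. The sets $\{\tau<\tau_1\}$ give equality in \eqref{eq:HK}. If $a$ is not constant, then neither is $V$, because $L(1/a)=(n-1)\kappa$. In that case \eqref{eq:HK} is strictly stronger than \eqref{eq:FP}.
\end{example}

\begin{example}
On the unit ball of $\R^n$ consider
\[
g=\frac1{(1+x_1)^2}\left(|dx|^2-\frac{|x|^2\,(x\cdot dx)^2}{1+|x|^4}\right),\qquad f=\frac{\sqrt{1+|x|^4}}{1+x_1}.
\]
This is \eqref{eq:model} with $S$ the unit sphere, $a=x_1/|x|$, $b=1/|x|$ and $(b')^2=b^2+b^{-2}$. By \eqref{eq:Qmodel},
\[
\frac Qf=\left(\frac3{b^4}+\frac{n-1}{b^3(a+b)}\right)\gamma\geq0.
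\]
Thus every ball $\{|x|<R\}$ with $R<1$ gives equality in \eqref{eq:HK}. By \eqref{eq:ricconf}, the normal Ricci curvature on its boundary is a constant plus $-(n-1)R^2x_1$. So the ball is not rotationally symmetric. The rotational symmetry asserted for null-homologous components in Theorem 3.1$(ii)$ of the July 2023 arXiv version of \cite{BFP} must therefore be replaced by Definition \ref{def:model}$(ii)$.
\end{example}

\section{The inequality}\label{sec:ineq}

Let $\Omega$ be weakly mean-convex, and set $\Omega^\circ=\Omega\cap M^\circ$. We may assume that $\int_\Sigma f/\HH\,d\sigma<\infty$. Let $\rho$ be the $\tg$-distance from $\Sigma$. By \eqref{eq:exp}, closed $\tg$-bounded subsets of $\overline\Omega\cap M^\circ$ are compact, and $\rho$ tends to $+\infty$ at the points of $\Omega\cap\pa M$. We set $\rho=+\infty$ at those points.

The function $\rho$ is locally semiconcave in $\Omega^\circ$ \cite{MM}. By Alexandrov's theorem it is twice differentiable almost everywhere, meaning that it has a second order expansion and that its gradient has the corresponding first order expansion \cite[Theorem 14.1]{Vil}.

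\subsection{Decomposition into rays}
A \emph{ray} is a $\tg$-unit speed geodesic $\alpha:[0,\ell)\to M^\circ$ that starts on $\Sigma$, enters $\Omega$, and is maximal with the property $\rho(\alpha(t))=t$. Every point of $\Omega^\circ$ is an interior point of a ray or the endpoint of a ray of finite length. At an interior point $\rho$ is differentiable, so no other ray reaches that point. We write $\nu=-\dot\alpha/f=-f\na\rho$, which is a $g$-unit vector.

\begin{lemma}\label{lem:rays}
There is a measurable set $\Gamma\subset\Sigma$ with the following properties.
\begin{itemize}
\item[$(a)$] Exactly one ray $\alpha_p$, of length $\ell(p)$, starts at each $p\in\Gamma$. It is orthogonal at $p$ to a germ of smooth hypersurface that has mean curvature at least $\HH(p)\geq0$ at $p$ and no $\tg$-focal point for $0\leq t<\ell(p)$.
\end{itemize}
Let $A_\rho$, $\HH_\rho$ and $J$ be the second fundamental form, mean curvature and area element at $\alpha_p(t)$ of the $\tg$-equidistants of this germ. They are computed with respect to $g$ and $\nu$, and $J=1$ at $t=0$.
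\begin{itemize}
\item[$(b)$] For every measurable $\psi\geq0$,
\[
\int_\Omega\psi\,d\mu=\int_\Gamma\int_0^{\ell(p)}(\psi fJ)(\alpha_p(t))\,dt\,d\sigma(p).
\]
\item[$(c)$] Almost everywhere, $A_\rho$ is the second fundamental form of the level sets of $\rho$, as computed from its pointwise Hessian.
\end{itemize}
\end{lemma}

\begin{proof}
By the coarea formula, for a.e.\ $\ep>0$ the function $\rho$ is twice differentiable at $\sigma$-a.e.\ point of $\Omega\cap\{\rho=\ep\}$. Fix such an $\ep$, and let $K$ be the set of points $\alpha(\ep)$ on rays of length $\ell\geq2\ep$. It is closed in $M^\circ$, and it is locally contained in Lipschitz graphs, by the Lipschitz implicit function theorem.

At the points of $K$, distance functions from nearby points of the ray provide upper and lower supports for $\rho$ with locally uniform $C^2$ bounds. Hence $d\rho|_K$ is locally Lipschitz. So is the map
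\[
\Phi(z,t)=\widetilde{\exp}_z\big((t-\ep)\tilde\na\rho(z)\big),\qquad z\in K,\quad0\leq t\leq\ell(z).
\]
For a.e.\ $z\in K$, the set $K$ has approximate tangent plane $\ker d\rho$, and $\rho$ is twice differentiable at $z$. Fix such a $z$, with ray $\alpha$ and $p=\alpha(0)$. For $\delta\in\R$, let $S_\delta$ be a germ of smooth hypersurface orthogonal to $\alpha$ at $z$, whose $\tg$-second fundamental form is that of $\{\rho=\ep\}$ plus $\delta\tg$. The tangential differential of $\Phi(\cdot,t)$ at $z$ is given by the $S_0$-Jacobi fields along $\alpha$.

We claim that $S_0$ has no focal point for $0\leq t<\ell$. For $\delta>0$ we have $S_{-\delta}\subset\{\rho\leq\ep\}$ and $S_\delta\subset\{\rho\geq\ep\}$. Thus $\alpha$ minimizes the distance from $S_{-\delta}$ on $[\ep,\ell)$, and the distance from $S_\delta$ on $[0,\ep]$. The corresponding index forms are nonnegative. Letting $\delta\to0$ excludes focal points of $S_0$ in $(0,\ell)$.

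It remains to consider $t=0$. The index forms on $[0,\ep]$ satisfy
\[
I_\delta(Y,Y)=I_0(Y,Y)+\delta|Y(\ep)|^2_{\tg},\qquad I_0\geq0.
\]
An $S_\delta$-Jacobi field with $Y(0)=0$ has $I_\delta(Y,Y)=0$. If $\delta>0$ this gives $Y(\ep)=0$, and so $Y\equiv0$. Therefore the equidistant of $S_\delta$ through $p$ is smooth. The points on its inner side are at $\tg$-distance less than $\ep$ from $\Omega\cap\{\rho\geq\ep\}$, so they form a barrier at $p$. Its mean curvature is thus at least $\HH(p)>-\infty$. By Riccati comparison, its second fundamental form decreases as $\delta\downarrow0$, and hence it stays bounded. It follows that $|Y'(0)|\leq C|Y(0)|$ for all $S_\delta$-Jacobi fields, uniformly in $\delta\in(0,1]$. This inequality passes to $\delta=0$ and proves the claim. The equidistant of $S_0$ through $p$ is the germ in $(a)$; its mean curvature is at least $\HH(p)$ by continuity in $\delta$.

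The map $\Phi(\cdot,0):K\to\Sigma$ now has positive Jacobian almost everywhere. By the area formula, preimages of $\sigma$-null sets are null. Each ray produces a barrier at its initial point, namely a small $\tg$-ball centered on the ray. By Definition \ref{def:wmc}, after discarding a null subset of $K$, each $p=\Phi(z,0)$ starts only one ray and satisfies $\HH(p)\geq0$. The discarded rays cover a $\mu$-null set. So do the endpoints, which are the image under $\Phi$ of the graph of the upper semicontinuous function $\ell$.

The area formula for $\Phi$ and for $\Phi(\cdot,0)$ gives $(b)$ on the union of the rays through $K$. Differentiating $\tilde\na\rho\circ\Phi=\pa_t\Phi$ along $K$ gives $(c)$ there. To conclude, take a sequence $\ep_i\downarrow0$, and use $\ep_i$ for the rays of length at least $2\ep_i$ that have not been counted before.
\end{proof}

\subsection{Monotonicity and flux through the horizon}
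The equidistants move with velocity $-f\nu$. The usual evolution equations give, as in \cite[Section 3]{Bre},
\begin{equation}\label{eq:evol}
\dot J=-f\HH_\rho J,\qquad\frac d{dt}\frac{\HH_\rho}f=|A_\rho|^2+\frac{Q(\nu,\nu)}f.
\end{equation}
Since $\HH>0$ a.e.\ on $\Sigma$, we may assume that $\HH_\rho>0$ along all the rays $\alpha_p$. Set
\[
q=\frac f{\HH_\rho},\qquad\E=\frac{f|\mathring A_\rho|^2+Q(\nu,\nu)}{\HH_\rho^2}\geq0.
\]
Then \eqref{eq:evol} yields
\begin{equation}\label{eq:mono}
\dot q=-\frac{f^2}{n-1}-f\E,\qquad\frac d{dt}(qJ)=-\left(\frac n{n-1}f+\E\right)fJ.
\end{equation}
Let $m(p)\geq0$ be the limit of $qJ$ as $t\to\ell(p)$. For a connected component $W$ of $\Omega$, let $\Gamma_W$ be the set of $p\in\Gamma$ whose ray enters $W$. By Lemma \ref{lem:rays},
\begin{equation}\label{eq:balance}
\int_{\Gamma_W}\frac f\HH\,d\sigma\geq\int_{\Gamma_W}q|_{t=0}\,d\sigma=\frac n{n-1}\int_Wf\,d\mu+\int_W\E\,d\mu+\int_{\Gamma_W}m\,d\sigma.
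\end{equation}
In the same way, integrating $\frac d{dt}(\psi J)$ gives, for $0\leq\psi\in C_c^\infty(\Omega^\circ)$,
\begin{equation}\label{eq:weak}
\int_\Omega\big(\psi\HH_\rho+\langle\na\psi,\nu\rangle\big)\,d\mu=-\int_{\Gamma\cap\{\ell<\infty\}}\lim_{t\to\ell}(\psi J)\,d\sigma\leq0.
\end{equation}
In particular $\HH_\rho\in L^1_{\rm loc}(\Omega^\circ)$.

\begin{proposition}\label{prop:flux}
For every connected component $W$ of $\Omega$,
\[
\int_{\Gamma_W\cap\{\ell=\infty\}}m\,d\sigma\geq\T(W\cap\pa M).
\]
\end{proposition}

\begin{proof}
Let $u\in C_c^\infty(W\cap\pa M)$. In normal coordinates let $U=\operatorname{supp}u\times(0,r_1)$. We take $r_1\leq r_0$ so small that $U\subset W$ and that $U$ is at distance more than $6r_1$ from $\Sigma$. By Lemma \ref{lem:geodesic}$(a)$, a ray through a point of $U$ has previously crossed $\{r=r_1\}$. By Lemma \ref{lem:geodesic}$(b)$, $r$ is strictly decreasing from then on, and $c=\langle\nu,\na r\rangle$ satisfies
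\begin{equation}\label{eq:angle}
0\leq1-c\leq Cr^2\quad\text{in }U.
\end{equation}

Fix $0\leq\zeta\in C_c^\infty((1,2))$ with $\int\zeta=1$. For large $\Lambda$ set
\[
\eta(r)=\frac1{\Lambda r}\,\zeta\left(-\frac{\log r}\Lambda\right),
\]
a probability density supported in $(e^{-2\Lambda},e^{-\Lambda})$. Since $\dot r=-fc$, Lemma \ref{lem:rays}$(b)$ gives
\[
\int_U\eta\,c\,q\,d\mu\leq\int_{\Gamma_W}m_\Lambda\,d\sigma.
\]
Here $m_\Lambda(p)$ is the supremum of $qJ$ on the part of $\alpha_p$ in $U\cap\{r\leq e^{-\Lambda}\}$, and it is zero if that part is empty. We have $m_\Lambda\leq f/\HH$. As $\Lambda\to\infty$, its limit is zero on finite rays and at most $m$ on infinite ones. By dominated convergence and \eqref{eq:angle},
\begin{equation}\label{eq:flux1}
\limsup_{\Lambda\to\infty}\int_U\eta\,q\,d\mu\leq\int_{\Gamma_W\cap\{\ell=\infty\}}m\,d\sigma.
\end{equation}

Now set $\psi=\kappa\eta u^2/r$. From $f\geq(1-Cr)\kappa r$ and $r/\HH_\rho\geq2u-u^2\HH_\rho/r$ we obtain
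\begin{equation}\label{eq:flux2}
\int_U\eta\,q\,d\mu\geq(1-Ce^{-\Lambda})\int_U\big(2\kappa\eta u-\psi\HH_\rho\big)\,d\mu.
\end{equation}
Let $\xi=(\na r-\nu)/r$. By \eqref{eq:weak} and the divergence theorem,
\[
\int_U\psi\HH_\rho\,d\mu\leq\int_U\big(\psi\Delta r+r\langle\na\psi,\xi\rangle\big)\,d\mu.
\]
Since $\nu$ and $\na r$ are unit vectors, $\langle\na r,\xi\rangle=r|\xi|^2/2$. Moreover, $|\xi|\leq C$ by \eqref{eq:angle}. Therefore
\[
r\langle\na\psi,\xi\rangle=\kappa\eta\left(2u\langle\na u,\xi\rangle-u^2|\xi|^2\right)-\frac{\kappa\zeta'u^2|\xi|^2}{2\Lambda^2r}\leq\kappa\eta|\na u|^2+\frac{C|\zeta'|}{\Lambda^2r},
\]
where $\zeta'$ is evaluated at $-\log r/\Lambda$. The last term has integral $O(1/\Lambda)$. Also, $\psi\Delta r=\kappa\eta u^2(V+O(r))$ by \eqref{eq:exp}. So the lower limit of the right hand side of \eqref{eq:flux2} is at least
\[
\int_{\pa M}\kappa\left(2u-|\na u|^2-Vu^2\right)d\sigma.
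\]
Together with \eqref{eq:flux1}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Inequality \eqref{eq:HK} follows from \eqref{eq:balance} and Proposition \ref{prop:flux}, by summing over the components of $\Omega$.

Let $D$ be as in the statement. The first Dirichlet eigenvalue of $L$ on each component of $D$ is positive, since otherwise large multiples of the first eigenfunction would give $\T(D)=\infty$. So the functional in \eqref{eq:T} has a unique maximizer $u\in H^1_0(D)$. It is smooth on $\overline D$, it solves $Lu=1$, and $\T(D)=\int_D\kappa u\,d\sigma$. Comparison with $|u|$ gives $u\geq0$, and then $Lu=1$ gives $u>0$ in $D$.

Let $\Omega_\ep$ be the region $\{0\leq r<\ep u\}$ over $D$. On the graph $\{r=\ep u\}$ we have, uniformly, $\HH=\ep Lu+O(\ep^2)=\ep+O(\ep^2)$ and $f=\ep\kappa u+O(\ep^2)$. Hence $\int f/\HH\,d\sigma\to\T(D)$, while $\int_{\Omega_\ep}f\,d\mu\to0$.
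\end{proof}

\section{Splitting in the equality case}\label{sec:rigid}

Suppose that equality holds in \eqref{eq:HK}, with both sides finite. By \eqref{eq:balance} and Proposition \ref{prop:flux}, after removing a null set from $\Gamma$ we have the following.
\begin{itemize}
\item[(E1)] $\sigma$-a.e.\ $p\in\Sigma$ with $\HH(p)<\infty$ belongs to $\Gamma$ and satisfies $\HH_\rho|_{t=0}=\HH(p)$.
\item[(E2)] $\E=0$ along every $\alpha_p$, and $m(p)=0$ if $\ell(p)<\infty$.
\item[(E3)] $\int_{\Gamma_W}m\,d\sigma=\T(W\cap\pa M)$ for every component $W$.
\end{itemize}
By (E2), \eqref{eq:evol} and \eqref{eq:mono}, along every $\alpha_p$ we have
\begin{equation}\label{eq:good}
\mathring A_\rho=0,\qquad\dot q=-\frac{f^2}{n-1},\qquad J=\left(\frac q{q|_{t=0}}\right)^{n-1},\qquad\lim_{t\to\ell}q=0\ \text{ if }\ell<\infty.
\end{equation}

\subsection{The flow is smooth}

\begin{lemma}\label{lem:levels}
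There is an open set $R\subset\Omega^\circ$, containing the interior points of all rays, such that $R\cap\{\rho=t\}$ is a smooth hypersurface for a.e.\ $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:good}, the right hand side of \eqref{eq:weak} vanishes. Hence $-\dive(f\na\rho)=\HH_\rho\in L^1_{\rm loc}$ in the sense of distributions. The Hessian of the semiconcave function $\rho$ is a measure whose singular part is negative semidefinite. This singular part has zero trace, so it vanishes, and $\rho\in W^{2,1}_{\rm loc}(\Omega^\circ)$.

By semiconcavity, each point at which $\rho$ is differentiable has a coordinate neighborhood in which $\pa_n\rho$ has a positive lower bound. Let $R$ be the union of these neighborhoods; countably many of them suffice. In each of them, $(x',x_n)\mapsto(x',\rho)$ is locally bi-Lipschitz. We compose $d\rho$ with the inverse of this map and apply Fubini's theorem. It follows that, for a.e.\ $t$, the level set $\{\rho=t\}$ is the graph of a locally Lipschitz function $\varphi\in W^{2,1}_{\rm loc}$. By Lemma \ref{lem:rays}$(c)$, its second fundamental form is $kg$ a.e., for some $k\in L^1_{\rm loc}$.

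This umbilicity condition gives, for $1\leq i,j\leq n-1$,
\[
\pa_i\nu^j=k\delta_{ij}+B_{ij},\qquad\pa_i\pa_j\varphi=kB'_{ij}+B''_{ij},
\]
where $B,B',B''$ are smooth functions of $(x',\varphi,d\varphi)$. Given $i$, choose $j\neq i$, which is possible since $n\geq3$. Commuting distributional derivatives of $\nu^j$, we get
\[
\pa_ik=\pa_jB_{ij}-\pa_iB_{jj}\qquad\text{(no summation)}.
\]
Thus $k\in W^{1,1}_{\rm loc}$ and, locally, $|dk|\leq C(1+|k|)$. So $\operatorname{arsinh}k$ is locally Lipschitz, and hence so is $k$. These equations express all first derivatives of $(\varphi,d\varphi,k)$ as smooth functions of $(x',\varphi,d\varphi,k)$. Therefore $\varphi$ is smooth.
\end{proof}

Fix a component $W$ of $\Omega$; then $W^\circ=W\cap M^\circ$ is a component of $\Omega^\circ$. Choose $t$ as in Lemma \ref{lem:levels} such that $R\cap\{\rho=t\}$ meets $W$. By the coarea formula, we can also require that a.e.\ point of this level set is an interior point of some $\alpha_p$ at which Lemma \ref{lem:rays}$(c)$ holds. We call such points \emph{good}.

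Let $S\subset W$ be a connected component of $R\cap\{\rho=t\}$, with induced metric $g_S$ and mean curvature $\HH_S$. For $z\in S$, let $s\mapsto\Phi(z,s)$ be the $\tg$-unit speed normal geodesic with $\Phi(z,t)=z$, pointing towards increasing $\rho$. Define the smooth functions
\[
a=\frac{\HH_S}{(n-1)f}\geq0\quad\text{on }S,\qquad\beta(z,s)=1-a(z)\int_t^sf(\Phi(z,s'))^2\,ds'.
\]

\begin{proposition}\label{prop:smooth}
The hypersurface $S$ is closed in $M^\circ$. There is $\ell\in(t,\infty]$ such that every $\Phi(z,\cdot)|_{[0,\ell)}$ is a ray, and
\begin{equation}\label{eq:twisted}
\Phi^*g=f^2ds\otimes ds+\beta^2g_S,\qquad\beta>0,\qquad\text{on }S\times[0,\ell).
\end{equation}
If $\ell=\infty$, then $\Phi$ maps $S\times(0,\infty)$ diffeomorphically onto $W^\circ$. If $\ell<\infty$, then $\beta(\cdot,\ell)=0$, the set $W$ is a $\tg$-geodesic ball of radius $\ell$ about a point $o$, and $\Phi$ gives geodesic polar coordinates on it.
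\end{proposition}

\begin{proof}
Let $\ell(z)\in(t,\infty]$ be the first zero of $\beta(z,\cdot)$. If $z$ is good, \eqref{eq:good} shows that $\beta(z,s)=q(s)/q(t)$, that $\ell(z)$ is the length of the ray through $z$, and that \eqref{eq:twisted} holds along that ray.

Now let $z\in S$ be arbitrary, and suppose that $\beta(z,s)>0$. Then all nearby good points lie on rays of length greater than $s$, and such points are dense. Passing to the limit, we find $\rho(\Phi(z,s))=s$. In particular, the geodesic stays in a compact subset of $\overline\Omega\cap M^\circ$ for bounded times, so it is defined from $s=0$ up to $\ell(z)$. By continuity, the formula for $\Phi^*g$ holds for all $z$ and all finite $s\in[0,\ell(z)]$.

Suppose that $\ell(z)<\infty$ at some point. There $\pa_s\beta=-af^2<0$, so $\ell$ is smooth nearby. Set $F(z)=\Phi(z,\ell(z))$ and $T(z)=\pa_s\Phi(z,\ell(z))$. In local coordinates on $S$, the Jacobi fields $Y_i=\pa_i\Phi$ vanish at $s=\ell(z)$. Hence
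\[
\pa_iF=(\pa_i\ell)\,T,\qquad\tilde\na_iT=Y_i'(\ell),
\]
and the vectors $Y_i'(\ell)$ are linearly independent. The symmetry $\tilde\na_j\pa_iF=\tilde\na_i\pa_jF$ gives $(\pa_i\ell)Y_j'(\ell)=(\pa_j\ell)Y_i'(\ell)$. Since $n-1\geq2$, we get $d\ell=0$ and $dF=0$. For each finite value $\ell_0$, the set $\{\ell=\ell_0\}$ is thus open. It is also closed, being the zero set of $\beta(\cdot,\ell_0)$. Therefore $\ell$ is constant on $S$, and if it is finite then $F$ is a constant point $o$.

A limit point of $S$ in $M^\circ$ is then an interior point of a ray. It lies in $R\cap\{\rho=t\}$, and hence in $S$. So $S$ is closed.

On $S\times(0,\ell)$, the map $\Phi$ is a local diffeomorphism, and it is injective because distinct rays do not meet at interior points. If $\ell=\infty$, its image is open and closed in $\Omega^\circ$, so it equals $W^\circ$. If $\ell<\infty$, then $S$ is compact, and $T$ is an injective local diffeomorphism from $S$ to the $\tg$-unit sphere of $T_oM$. So $T$ is onto. The image of $S\times(0,\ell]$ is then a geodesic ball about $o$. It is open and closed in $\Omega$, so it equals $W$.
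\end{proof}

\subsection{A variational argument and conclusion}
The metric \eqref{eq:twisted} is only a twisted product. To separate the variables, we use that its slices are themselves extremal for \eqref{eq:HK}.

\begin{proposition}\label{prop:cmc}
For $0\leq s<\ell$, the hypersurface $S_s=\Phi(S,s)$ has constant mean curvature $(n-1)k(s)>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:twisted}, the mean curvature of $S_s$ is $\HH=(n-1)fa/\beta\geq0$. For $s>0$, the open set $W_s=W\cap\{\rho>s\}$ has boundary $S_s$ in $M^\circ$, and $W_s\cap\pa M=W\cap\pa M$. We compare Lemma \ref{lem:rays}$(b)$ with the coarea formula and use $J\leq1$, \eqref{eq:mono}, (E2) and (E3). For a.e.\ $s$, this gives $\sigma(S_s)\leq\sigma(\Sigma)$ and
\begin{equation}\label{eq:eqs}
\int_{S_s}\frac f\HH\,d\sigma=\frac n{n-1}\int_{W_s}f\,d\mu+\T(W\cap\pa M)<\infty.
\end{equation}

Fix such an $s$. Deform $S_s$ with outward normal speed $f\varphi$, where $\varphi\in C_c^\infty(S_s\cap\{\HH>0\})$. For small times of either sign, the deformed set is weakly mean-convex and has the same trace on $\pa M$. By Theorem \ref{thm:ineq} and \eqref{eq:eqs}, the first variation of $\int f/\HH-\frac n{n-1}\int f$ vanishes. The variation of the mean curvature is
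\[
-\varphi\left(\Delta_{S_s}f+(|A_\rho|^2+\Ric(\nu,\nu))f\right)-f^{-1}\dive_{S_s}(f^2\na\varphi).
\]
The terms without derivatives of $\varphi$ are those of \eqref{eq:mono}, and they contribute $\int\varphi f\E\,d\sigma=0$. What remains is $\int\HH^{-2}\dive_{S_s}(f^2\na\varphi)\,d\sigma=0$. That is,
\begin{equation}\label{eq:EL}
\dive_{S_s}\left(f^2\na\HH^{-2}\right)=0\quad\text{on }S_s\cap\{\HH>0\}.
\end{equation}

For $\Lambda,\delta>0$, set $\psi=(\Lambda-\HH^{-2})_+$ and $\chi=\min\{1,(f/\delta-1)_+\}$. The function $\chi^2\psi$ is Lipschitz, with compact support in $S_s\cap\{\HH>0\}$. Testing \eqref{eq:EL} with it gives
\[
\int_{S_s}f^2\chi^2|\na\psi|^2\,d\sigma\leq4\Lambda^2\int_{S_s}f^2|\na\chi|^2\,d\sigma\leq C\Lambda^2\,\sigma\big(S_s\cap\{f\leq2\delta\}\big).
\]
The right hand side tends to zero with $\delta$. So $\psi$ is constant for every $\Lambda$, and hence $\HH$ is constant. It is positive by \eqref{eq:eqs}, so that $a>0$. The statement for all $s$ follows by continuity.
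\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Assume equality, and keep the notation above. We have $k/f=a/\beta$, and so $\pa_s(k/f)=a^2f^2/\beta^2=k^2$. Therefore
\[
\frac kf=a(z)+b,\qquad\text{where }b=\int_t^sk(s')^2\,ds'.
\]
Set $\gamma=a^2g_S=k(t)^2\tg|_S$. This metric is complete, because $S$ is closed. Define $\tau\in(\tau_0,\tau_1]$ by $d\tau=-k\,ds$, with $\tau=\tau_1$ at $s=0$. Then $db/d\tau=-k$, and \eqref{eq:twisted} becomes \eqref{eq:model}. It remains to study the limit $\tau\to\tau_0$.

\smallskip
\emph{Case 1: $\ell<\infty$.} Then $a+b=a/\beta\to\infty$, and $W$ is of type $(ii)$ with $o\in W$. For later use, note that $\tg=ds\otimes ds+k(s)^{-2}\gamma$ in geodesic polar coordinates about $o$. So $\gamma$ is round and $(W,\tg)$ is rotationally symmetric.

\smallskip
If $\ell=\infty$, every ray in $W$ eventually leaves each compact subset of $M^\circ$. By Lemma \ref{lem:geodesic}$(a)$, it has finite $g$-length and converges to a point of $\pa M$.

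\smallskip
\emph{Case 2: $\ell=\infty$ and $b\to\infty$.} By \eqref{eq:slice} and dominated convergence, the left hand side of \eqref{eq:eqs} tends to zero. So $\T(W\cap\pa M)=0$, that is, $W\cap\pa M=\emptyset$. The length in $S_s$ of any fixed path in $S$ tends to zero, so all rays have the same limit $o\in\pa M$. Thus $W$ is of type $(ii)$.

\smallskip
\emph{Case 3: $\ell=\infty$ and $b$ is bounded.} Then $w=1/(a+b)$ has a positive lower bound on $(\tau_0,\tau_1)\times B$ for every closed $\gamma$-ball $B\subset S$. Since rays have finite $g$-length, $\tau_0$ is finite.

Let $B$ be centered at $z$. A path from $(\tau,z)$ to $\Sigma$ must either leave this cylinder through its side or approach $\{\tau=\tau_1\}$. So the $g$-distance from $(\tau,z)$ to $\Sigma$ stays bounded away from zero as $\tau\to\tau_0$. Since $\pa\Omega=\overline\Sigma$, every ray in $W$ converges to a point of $D=W\cap\pa M$.

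By Lemma \ref{lem:killing}, the field $X=\pa_\tau=w\nu$ extends smoothly to $W$. By \eqref{eq:angle}, on $D$ it equals $w_0e$ with $w_0\geq0$. The equation $Lw_0=(n-1)\kappa$ excludes zeros of $w_0$. Hence $X$ is transverse to $D$. Its integral curves starting on $D$ are $\tau$-lines, and every $\tau$-line is one of them. The flow of $X$ thus identifies $W$ with $[\tau_0,\tau_1)\times S$, and $W$ is of type $(i)$.

\smallskip
This proves $(a)$, and $(b)$ follows from (E1). Conversely, assume $(a)$ and $(b)$. By $(b)$, the left hand side of \eqref{eq:HK} is at most the sum of the corresponding integrals over the faces. Proposition \ref{prop:model} then gives the reverse of \eqref{eq:HK}.

Finally, assume $(a)$ and that $\Omega$ is smooth along $\Sigma$. Each $p\in\Sigma$ is the limit of a path of finite $\tg$-length in some component. There $\tg=(b')^{-2}(d\tau\otimes d\tau+\gamma)$ with $\gamma$ complete. The end $\tau\to\tau_0$ is at finite $\tg$-distance only when it is an interior point $o$. So $p$ lies on the face, which locally parametrizes $\Sigma$, and $(b)$ holds.
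\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BFP}]
We regard each $N_j$ as a subset of $\Omega$. By \eqref{eq:HK}, $\T(N_j)$ is finite. Using constants in \eqref{eq:T}, we get $\int_{N_j}V\,d\sigma>0$ and
\[
\T(N_j)\geq\frac{\kappa|_{N_j}\,\sigma(N_j)^2}{\int_{N_j}V\,d\sigma}.
\]
Equality holds here if and only if a constant solves $Lu=1$, that is, if and only if $V$ is constant on $N_j$. This proves \eqref{eq:FP}.

If equality holds in \eqref{eq:FP}, then it holds in \eqref{eq:HK}, and $V$ is a positive constant on each $N_j$. By Theorem \ref{thm:rigid}, $\Omega$ is a model domain of type $(i)$. So $l=1$, and Lemma \ref{lem:warped} gives \eqref{eq:warped}. The isometry extends to $\overline\Omega$ because $\Omega$ is smooth. Conversely, \eqref{eq:warped} is a model domain with constant $V$.
\end{proof}

\section{Constant mean curvature boundaries in substatic warped products}\label{sec:alex}

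A set $E$ of finite perimeter has \emph{distributional mean curvature} $\lambda$ in $M^\circ$ if
\begin{equation}\label{eq:distr}
\int_{\pa^*E}\dive_{\pa^*E}Y\,d\sigma=\int_{\pa^*E}\lambda\langle Y,\nu_E\rangle\,d\sigma
\end{equation}
for all smooth vector fields $Y$ with compact support in $M^\circ$.

\begin{lemma}\label{lem:perimeter}
Let $E$ be a relatively compact set of finite perimeter, with $\Sigma=M^\circ\cap\overline{\pa^*E}$ nonempty and with distributional mean curvature $0\leq\lambda\in L^\infty$. Then $E$ agrees up to a null set with a weakly mean-convex $\Omega$ such that $\pa\Omega=\overline\Sigma$ and $\HH=\lambda$ a.e.\ on $\Sigma$.
\end{lemma}

\begin{proof}
The monotonicity formula gives $\sigma(\Sigma\setminus\pa^*E)=0$, and Allard's theorem shows that $\Sigma$ is a $C^{1,\alpha}$ graph near each point of $M^\circ\cap\pa^*E$; see \cite[\S17 and \S24]{Sim}. Let $\Omega$ be the union of the components of $M\setminus\overline\Sigma$ that are contained in $E$ up to null sets. Then $\Omega=E$ a.e.\ and $\pa\Omega=\overline\Sigma$.

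By elliptic regularity, the graphs are in $W^{2,p}$ for all finite $p$. So they have a second order expansion at a.e.\ point, with mean curvature $\lambda$. At these points all barriers have the same normal, and $\HH=\lambda$.

Finally, $\Sigma$ satisfies the following maximum principle \cite[Section 2]{Wh}. If $\varphi$ is smooth and $\varphi|_\Sigma$ has a local maximum at $p$, then the sum of the $n-1$ lowest eigenvalues of $\na\na\varphi(p)$ is at most $\|\lambda\|_\infty|\na\varphi(p)|$. Apply it to $\varphi=e^{\Lambda d}$ with $\Lambda$ large, where $d$ is the signed distance from the boundary of a barrier, positive inside. This gives $\HH\geq-\|\lambda\|_\infty$ everywhere on $\Sigma$.
\end{proof}

Let now $M$ be as in \eqref{eq:brendle}. Let $c_0$ be the largest constant such that $P:=\Ric_{g_N}-(n-2)c_0g_N\geq0$, and set
\[
G=\frac{\ddot h}h+\frac{c_0-\dot h^2}{h^2}.
\]
Brendle's condition (H4) is that $G>0$ on $(0,\bar r)$. As shown in the Appendix,
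\begin{equation}\label{eq:wp}
\Ric=P-(n-1)\frac{\ddot h}h\,g+(n-2)G\,(g-dr\otimes dr),\qquad Q=fP+h^{3-n}\frac{d(h^nG)}{dr}\,g_N.
\end{equation}
Since $P$ has a null vector and $Q\geq0$, the function $h^nG$ is nondecreasing.

\begin{proof}[Proof of Theorem \ref{thm:alex}]
Passing to the complement if necessary, we may assume that $E$ is relatively compact. The field $X=h\pa_r$ satisfies $\na X=f\,\mathrm{Id}$. Let $\iota=1$ if $E$ contains a neighborhood of the horizon up to a null set, and $\iota=0$ otherwise. By \eqref{eq:distr} and the divergence theorem,
\begin{equation}\label{eq:mink}
(n-1)\int_{M^\circ\cap\pa^*E}f\,d\sigma=\lambda\left(n\int_Ef\,d\mu+\iota\,h(0)\,\sigma(\pa M)\right).
\end{equation}
So $\lambda>0$, and we can replace $E$ by the set $\Omega$ of Lemma \ref{lem:perimeter}. Here $\kappa=\ddot h(0)$ and $V=(n-1)\ddot h(0)/h(0)$, so $\T(\pa M)=h(0)\sigma(\pa M)/(n-1)$. Thus \eqref{eq:mink} says that equality holds in \eqref{eq:HK}.

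By Theorem \ref{thm:rigid} and (E1), every component $W$ of $\Omega$ is a model domain whose face has mean curvature $\lambda$. If $W$ meets the horizon, it contains it, and $W=[0,r_1)\times N$ by Lemma \ref{lem:warped}. Any other component has compact closure in $M^\circ$, so it falls under Case 1 of the proof of Theorem \ref{thm:rigid}. Let $W$ be such a component.

\smallskip
\emph{$W$ has constant curvature.} Since $(W,\tg)$ is rotationally symmetric, $W$ is conformal to a Euclidean ball, with coordinates $x$ in which $\nu$ is radial. By Liouville's theorem, the conformal Killing field $X$ is polynomial in $x$. As $X(0)\neq0$, the polynomials $X\cdot x$ and $|X\wedge x|^2$ are nonzero. So $\nu$ is neither orthogonal nor parallel to $\pa_r$ on a dense subset of $W$.

We have $Q(\nu,\nu)=0$, and hence $P(\nu,\cdot)=0$ by \eqref{eq:wp}. The slices of $W$ are umbilic with constant mean curvature. By the Codazzi equation and \eqref{eq:wp}, for all $Y\perp\nu$,
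\[
0=\Ric(\nu,Y)=-(n-2)\,G\,dr(\nu)\,dr(Y).
\]
Therefore $G=0$ on $W$. Next, $h^{-2}g$ is the product of an interval with $(N,g_N)$, and it is conformally flat on $W$. This forces $g_N$ to have constant curvature on the projection of $W$. So $P$ is a multiple of $g_N$ there, and $P(\nu,\nu)=0$ gives $P=0$. Now $g$ is Einstein and conformally flat on $W$. It therefore has constant sectional curvature
\[
K=-\frac{\ddot h}h=\frac{c_0-\dot h^2}{h^2}.
\]

\emph{$W$ is a hyperbolic ball.} Since $h^nG$ is nondecreasing and has a zero, $G(0)\leq0$. Hence $c_0\leq-h(0)\ddot h(0)<0$, and $K<0$. In particular, no such $W$ exists if $\Ric_{g_N}\geq0$ or if (H4) holds.

The set $\{G=0\}$ is an interval, and the derivative of $(c_0-\dot h^2)/h^2$ is $-2\dot hG/h$. So $K$ is the same for all such components. The developing map of $W$ into the Poincar\'e ball of curvature $K$ is conformal, hence a M\"obius map. It is thus an isometry onto a round ball of finite volume, that is, onto a geodesic ball. The radius is determined by $\lambda$. Since $\Omega$ has finite volume, there are finitely many such components.

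\smallskip
\emph{The two kinds of components do not coexist.} If a ball $W$ exists, then $c_0<0$. So the function
\[
h^n\frac d{dr}\frac{\dot h}h=h^nG-c_0h^{n-2}
\]
is nondecreasing. It is positive at $r=0$, and hence $\dot h/h$ is strictly increasing. Suppose that $[0,r_1)\times N$ is also a component, and let $r_2>r_1$ be the maximum of $r$ on $\overline W$. Comparing the face of $W$ with $\{r=r_2\}$ at a contact point gives
\[
\lambda\geq(n-1)\frac{\dot h(r_2)}{h(r_2)}>(n-1)\frac{\dot h(r_1)}{h(r_1)}=\lambda,
\]
a contradiction.
\end{proof}

\appendix
\section*{Appendix: Curvature formulas}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $g=v^{-2}\bar g$ and $f=\bar f/v$, and let $\bar Q$ be the tensor $Q$ of the pair $(\bar g,\bar f)$. The Ricci tensors are related by
\begin{equation}\label{eq:ricconf}
\Ric=\overline{\Ric}+(n-2)\frac{\bar\na\bar\na v}v+\left(\frac{\bar\Delta v}v-(n-1)\frac{|dv|_{\bar g}^2}{v^2}\right)\bar g.
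\end{equation}
The Hessians are related by
\[
\na\na f=\bar\na\bar\na f+\frac1v\left(dv\otimes df+df\otimes dv-\langle dv,df\rangle_{\bar g}\,\bar g\right).
\]
Combining the two formulas, we get
\[
\frac Qf=\frac{\bar Q}{\bar f}+\frac{n-1}v\left(\bar\na\bar\na v-\frac{\langle d\bar f,dv\rangle_{\bar g}}{\bar f}\,\bar g\right).
\]
Take $\bar g=d\tau\otimes d\tau+\gamma$, $v=a+b$ and $\bar f=-b'$. Then $\bar Q/\bar f=\Ric_\gamma+(b'''/b')\gamma$, and the last bracket equals $\na\na_\gamma a-b''\gamma$. This proves \eqref{eq:Qmodel}.

For the warped product \eqref{eq:brendle}, we have
\begin{gather*}
\Ric=\Ric_{g_N}-\left(h\ddot h+(n-2)\dot h^2\right)g_N-(n-1)\frac{\ddot h}h\,dr\otimes dr,\\
\na\na f=\dddot h\,dr\otimes dr+h\dot h\ddot h\,g_N.
\end{gather*}
The first formula is the first identity in \eqref{eq:wp}. Together they give
\[
Q=fP+\left(h^2\dddot h+(n-3)h\dot h\ddot h+(n-2)\dot h(c_0-\dot h^2)\right)g_N.
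\]
The coefficient of $g_N$ equals $h^{3-n}\frac d{dr}(h^nG)$, which proves the second identity in \eqref{eq:wp}.

\end{document}
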